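\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand\Pcal{\mathcal P}
\newcommand\Wcal{\mathcal W}
\newcommand\Nbb{\mathbb N}
\newcommand\Rbb{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Minimal weak upper gradients by compactness]{Minimal weak upper gradients in quasi-Banach function lattices by a compactness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E36; Secondary 30L99, 46E30.}
\keywords{Newtonian space, minimal weak upper gradient, modulus of a curve family, quasi-Banach function lattice, metric measure space}

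\begin{document}

\begin{abstract}
A short proof is given of Mal\'y's theorem that every function with an upper gradient in a quasi-Banach function lattice has a minimal weak upper gradient. A single open cover of the parameter interval of a curve handles the infimum of a whole sequence of weak upper gradients, and a single admissible function controls the exceptional curves. The proof starts from the definitions. It uses no differentiation, no absolute continuity on curves, and no preliminary theory of the modulus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In first-order analysis on metric measure spaces, the length of the gradient of a function $u$ is replaced by an upper gradient in the sense of Heinonen and Koskela \cite{HeiKos}, i.e., by a function whose integral over each curve bounds the increment of $u$. The Newtonian spaces of Shanmugalingam \cite{Sha} are built on this notion. There is in general no smallest upper gradient in the underlying function space $X$. One therefore allows a negligible family of exceptional curves, following Koskela and MacManus \cite{KoMM}, and asks for a weak upper gradient that lies a.e.\ below every other one in $X$.

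Shanmugalingam \cite{Sha2} found such a function for $X=L^p$ with $1<p<\infty$, using reflexivity. Haj\l{}asz \cite[Theorem~7.16]{Haj} covered $p=1$ as well, and Costea and Miranda \cite{CosMir} treated Lorentz spaces. Mal\'y \cite[Theorem~4.6]{Mal2} proved the result for every quasi-Banach function lattice, including $L^\infty$. The purpose of this note is to simplify the proof of Mal\'y's theorem while keeping its full generality.

The theorem follows from a routine minimization once one knows that weak upper gradients in $X$ are stable under countable infima. We know of two earlier approaches to this stability. Mal\'y \cite{Mal2}, building on Haj\l{}asz's method, first treats the minimum of two functions. He splits a curve along the components of an open set and passes to a limit twice, over the components and over a shrinking sequence of open sets. Two further statements then deal with decreasing sequences.

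The second approach is the shorter one. It shows that $u$ is absolutely continuous on almost every curve $\gamma$ and characterizes weak upper gradients by the inequality $|(u\circ\gamma)'|\le g\circ\gamma$ a.e., which evidently survives countable infima. For this characterization in $L^p$, see Williams \cite[Proposition~3.6 and Lemma~3.7]{Wil}. Bate, Eriksson-Bique, and Soultanis \cite[Proposition~2.10]{BES} apply it to a whole sequence at once, for curve fragments and $X=L^\infty$, and their proof is the closest to ours in outline. In this approach, the work is done by Lebesgue's differentiation theorem and the fundamental theorem of calculus for absolutely continuous functions. Both approaches also draw on several lemmata about families of zero modulus, which concern countable unions, subcurves, and integrability along almost every curve.

Our proof needs neither the successive limits nor the derivatives. On a fixed curve, the infimum of a sequence can be raised by an arbitrarily small amount in $L^1$ so that it dominates some term of the sequence \emph{near} each point. Compactness and the triangle inequality then give the upper gradient inequality. Nor do we need the lemmata on the modulus, since we write down an admissible function of small quasi-norm for the curves on which this argument does not apply.

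Several ingredients are borrowed. Covering level sets by slightly larger open sets is the classical way to compare the Lebesgue and gauge integrals, see Davies and Schuss \cite{DavSch}. Upper gradients are patched together over open sets in Cheeger \cite[Sections~1 and~2]{Che} and in \cite[Lemma~3.1]{Wil}, and outer regularity on the parameter interval is used in \cite[Lemma~4.1]{Mal2}. Summing admissible functions goes back to Fuglede \cite{Fug}. The final minimization is the usual construction of an essential infimum, in the form used by Ambrosio, Gigli, and Savar\'e \cite[Section~4]{AGS}. Our contribution is the covering argument for an entire sequence, which we have not seen applied to upper gradients, and the resulting direct proof.

The note is organized as follows. Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:wug} defines weak upper gradients and reduces the problem to Borel functions. The theorem is proven in Section~\ref{sec:minwug}. None of the results quoted above is used in the proofs.

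\section{Preliminaries}
\label{sec:prelim}

The setting is that of \cite{Mal2}. Let $(\Pcal,d)$ be a metric space carrying a $\sigma$-finite measure $\mu$ that is Borel regular. Thus, Borel sets are measurable and each measurable set lies in a Borel set of the same measure. Functions are defined at every point and take values in $\overline{\Rbb}=[-\infty,\infty]$.

We fix a \emph{quasi-Banach function lattice} $X$. This means that a functional $\|\cdot\|_X$ with values in $[0,\infty]$ is given on the measurable functions, and that the following conditions hold for some constant $c\ge1$:
\begin{itemize}
\item[(P0)] $f\in X$ exactly when $\|f\|_X<\infty$;
\item[(P1)] $\|f\|_X=0$ exactly when $f=0$ a.e., $\|af\|_X=|a|\,\|f\|_X$ for $a\in\Rbb$, and $\|f+h\|_X\le c(\|f\|_X+\|h\|_X)$;
\item[(P2)] $\|f\|_X\le\|h\|_X$ whenever $|f|\le|h|$ a.e.;
\item[(RF)] $\bigl\|\sum_{k=1}^\infty f_k\bigr\|_X\le\sum_{k=1}^\infty c^k\|f_k\|_X$ for non-negative functions $f_k$.
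\end{itemize}
The last condition is the \emph{Riesz--Fischer property}.

All \emph{curves} $\gamma\colon[0,l_\gamma]\to\Pcal$ are rectifiable, non-constant, and parametrized by arc length, so that $\int_\gamma g\,ds=\int_0^{l_\gamma}g(\gamma(t))\,dt$. For $0\le a<b\le l_\gamma$, the restriction $\gamma|_{[a,b]}$ is again a curve after a shift of the parameter. We call it a \emph{subcurve} of $\gamma$.

\begin{df}
An \emph{upper gradient} of $u\colon\Pcal\to\overline{\Rbb}$ is a Borel function $g\colon\Pcal\to[0,\infty]$ such that every curve $\gamma$ satisfies
\begin{equation}
\label{eq:ug}
 |u(\gamma(0))-u(\gamma(l_\gamma))|\le\int_\gamma g\,ds.
\end{equation}
The left-hand side is read as $\infty$ if either value of $u$ is infinite. The \emph{Dirichlet space} $DX$ consists of the measurable functions that have an upper gradient in $X$.
\end{df}

\section{Weak upper gradients}
\label{sec:wug}

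Apart from the definitions, we need only one standard observation on measurability, cf.\ Bj\"orn and Bj\"orn \cite[Proposition~1.2]{BjoBjo}.

\begin{df}
A Borel function $\rho\colon\Pcal\to[0,\infty]$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for each $\gamma\in\Gamma$. The \emph{$X$-modulus} $\Mod_X(\Gamma)$ is the infimum of $\|\rho\|_X$ over the admissible functions.
\end{df}

\begin{df}
Given $u\colon\Pcal\to\overline{\Rbb}$ and a measurable $g\colon\Pcal\to[0,\infty]$, let $\Gamma(u,g)$ consist of the curves for which \eqref{eq:ug} does not hold, including those for which the integral is undefined. We call $g$ an \emph{$X$-weak upper gradient} of $u$ if $\Mod_X(\Gamma(u,g))=0$.
\end{df}

Every upper gradient is an $X$-weak upper gradient, since $\rho=0$ is admissible for the empty family.

\begin{lem}
\label{lem:borel}
Every $X$-weak upper gradient $g\in X$ of $u$ agrees a.e.\ with a Borel $X$-weak upper gradient $\tilde g\in X$ of $u$.
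\end{lem}

\begin{proof}
Let $q>0$ be rational. Applying Borel regularity to countably many pieces of finite measure, we find a Borel set $D_q\supset\{g>q\}$ with $\mu(D_q\setminus\{g>q\})=0$. The Borel function $\tilde g=\sup_q q\chi_{D_q}$ satisfies $\tilde g\ge g$ everywhere and $\tilde g=g$ a.e. Hence, $\Gamma(u,\tilde g)\subset\Gamma(u,g)$, and $\tilde g\in X$ by (P2).
\end{proof}

\section{Minimal weak upper gradients}
\label{sec:minwug}

We begin with the covering argument, which takes place on an interval. It relies on two elementary facts. First, if $h\ge0$ is integrable on $[0,l]$, then every Borel set $E\subset[0,l]$ lies in a relatively open set $U$ for which $\int_{U\setminus E}h\,dt$ is as small as we please (outer regularity). Second, given an open cover of $[0,l]$, every sufficiently short subinterval lies in a single member of the cover (compactness).

\begin{lem}
\label{lem:interval}
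Let $f\colon[0,l]\to\overline{\Rbb}$, and let $h_k\colon[0,l]\to[0,\infty]$, $k\in\Nbb$, be integrable Borel functions such that
\[
 |f(a)-f(b)|\le\int_a^b h_k\,dt\quad\text{for all $k\in\Nbb$ and $0\le a<b\le l$.}
\]
Then, $h=\inf_k h_k$ satisfies $|f(0)-f(l)|\le\int_0^l h\,dt$.
\end{lem}

\begin{proof}
The hypothesis forces $f$ to be finite. Let $\delta>0$. The Borel sets $E_k=\{h_k\le h+\delta\}$ cover $[0,l]$. Choose relatively open sets $U_k\supset E_k$ with $\int_{U_k\setminus E_k}h_k\,dt<2^{-k}\delta$, and put
\[
 H=h+\delta+\sum_{k=1}^\infty h_k\chi_{U_k\setminus E_k}.
\]
Then, $H\ge h_k$ both on $E_k$ and on $U_k\setminus E_k$, hence on all of $U_k$. By compactness, there is a partition $0=t_0<\dots<t_n=l$ such that each interval $[t_{i-1},t_i]$ lies in some $U_k$. Using the hypothesis with that $k$ on that interval, we obtain
\[
 |f(0)-f(l)|\le\sum_{i=1}^n|f(t_{i-1})-f(t_i)|
 \le\sum_{i=1}^n\int_{t_{i-1}}^{t_i}H\,dt
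 \le\int_0^l h\,dt+\delta l+\delta.
\]
Since $\delta>0$ was arbitrary, the claim follows.
\end{proof}

Next, we pass from one curve to almost all curves. Both hypotheses of the lemma will be secured by the single condition $\int_\gamma\rho\,ds<1$ for a suitable small function $\rho$.

\begin{pro}
\label{pro:inf}
If $g_k\in X$, $k\in\Nbb$, are Borel $X$-weak upper gradients of $u$, then $g=\inf_k g_k$ is a Borel $X$-weak upper gradient of $u$ and belongs to $X$.
\end{pro}

\begin{proof}
The function $g$ is Borel, and $g\in X$ by (P2). Let $\eps>0$. For each $k$, choose a function $\sigma_k$ admissible for $\Gamma(u,g_k)$ and a number $a_k>0$, both so small that $\|\sigma_k+a_kg_k\|_X\le(2c)^{-k}\eps$. This is possible by (P1), since $\Mod_X(\Gamma(u,g_k))=0$ and $\|g_k\|_X<\infty$. By (RF), the Borel function
\[
 \rho=\sum_{k=1}^\infty(\sigma_k+a_kg_k)
\]
satisfies $\|\rho\|_X\le\eps$.

Suppose that $\gamma$ is a curve with $\int_\gamma\rho\,ds<1$. Then, $\int_\gamma g_k\,ds<1/a_k<\infty$ for every $k$. Moreover, the integral of $\sigma_k$ over any subcurve of $\gamma$ is less than $1$, so no subcurve of $\gamma$ belongs to $\Gamma(u,g_k)$. Thus, Lemma~\ref{lem:interval} applies to $f=u\circ\gamma$ and $h_k=g_k\circ\gamma$, and it gives $\gamma\notin\Gamma(u,g)$.

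In other words, $\rho$ is admissible for $\Gamma(u,g)$. Hence, $\Mod_X(\Gamma(u,g))\le\eps$ for every $\eps>0$.
\end{proof}

We can now prove Mal\'y's theorem \cite[Theorem~4.6]{Mal2}.

\begin{thm}
\label{thm:main}
Every $u\in DX$ has an $X$-weak upper gradient $g_u\in X$ such that $g_u\le g$ a.e.\ whenever $g\in X$ is an $X$-weak upper gradient of $u$. Any two functions with these properties agree a.e.
\end{thm}

\begin{proof}
Let $\Wcal$ be the set of Borel $X$-weak upper gradients of $u$ that lie in $X$. It is non-empty as $u\in DX$, and it is closed under countable infima by Proposition~\ref{pro:inf}. Since $\mu$ is $\sigma$-finite, there is an integrable function $w\colon\Pcal\to(0,\infty)$. Put
\[
 J(g)=\int_\Pcal w\arctan g\,d\mu<\infty,\quad g\in\Wcal,
\]
where $\arctan\infty=\pi/2$. Choose $g_k\in\Wcal$ with $J(g_k)\to\inf_\Wcal J$ and let $g_u=\inf_k g_k\in\Wcal$. As $J(g_u)\le J(g_k)$ for every $k$, the function $g_u$ minimizes $J$ on $\Wcal$.

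If $g\in\Wcal$, then $\min\{g_u,g\}\in\Wcal$, and so $J(\min\{g_u,g\})\ge J(g_u)$. Since $w>0$ and $\arctan$ is strictly increasing, this is possible only if $g_u\le g$ a.e. Lemma~\ref{lem:borel} extends this inequality to all $X$-weak upper gradients $g\in X$ of $u$. Finally, two minimal functions dominate each other a.e., which proves uniqueness.
\end{proof}

\begin{rem}
By (P0) and (P2), $g_u$ also has the least quasi-norm among all $X$-weak upper gradients of $u$. The proof has not used the measurability of $u$, the continuity of $\|\cdot\|_X$, or the finiteness and positivity of the measure of balls, all of which are assumed in \cite{Mal2}. The values of $u$ entered only through the triangle inequality. The same proof therefore applies to any mapping into a metric space that has an $X$-weak upper gradient in $X$.
\end{rem}

\begin{rem}
The terms $a_kg_k$ in the definition of $\rho$ serve to make every $g_k$ integrable on $\gamma$. Lemma~\ref{lem:interval} is false without integrability, see \cite[Example~4.3]{Mal2}. The Riesz--Fischer property was used once, to estimate $\|\rho\|_X$. The following example, which adapts a singular function from \cite[Example~2.6]{Mal1}, shows that this property cannot be dropped from the theorem.
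\end{rem}

\begin{exa}
Let $\Pcal=\Rbb$ with Lebesgue measure. Set $\|f\|_X=\bigl(\int_\Rbb|f|^{1/2}e^{-|x|}\,dx\bigr)^2$ if $f$ is essentially bounded outside some bounded interval, and $\|f\|_X=\infty$ otherwise. Conditions (P0)--(P2) hold with $c=2$, and $u(x)=x$ has the upper gradient $1\in X$.

Fix $k\in\Nbb$, let $\{q_i\}_{i=1}^\infty$ enumerate the rationals in $I_k=(-k,k)$, and put
\[
 \sigma(x)=\chi_{I_k}(x)\sum_{i=1}^\infty\frac{4^{-i}}{|x-q_i|}\,.
\]
Then, $\sigma\in X$ since $\sigma(x)^{1/2}\le\chi_{I_k}(x)\sum_i2^{-i}|x-q_i|^{-1/2}$. A curve meeting $I_k$ traverses a subinterval of $I_k$, so $\sigma$ has infinite integral over it. All positive multiples of $\sigma$ are thus admissible for these curves, whence $\chi_{\Rbb\setminus I_k}\in X$ is an $X$-weak upper gradient of $u$.

As $k$ is arbitrary, a minimal $X$-weak upper gradient $g_u$ would vanish a.e., and $\Gamma(u,g_u)$ would contain every segment. A function admissible for all segments is not integrable on any interval and hence lies outside $X$. This gives $\Mod_X(\Gamma(u,g_u))=\infty$, which is a contradiction.
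\end{exa}

\end{document}
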